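\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cU{\mathcal{U}}
\def\fm{\mathfrak{m}}
\def\tY{\widetilde{Y}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Adjoint sections and rational curves]{Adjoint sections and the expected dimension of spaces of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

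\begin{abstract}
Let $X$ be a smooth projective weak Fano variety. Lehmann and Tanimoto proved that families of rational curves on $X$ have the expected dimension away from a proper closed subset defined by the Fujita invariant. We give a short proof which uses neither the minimal model program nor Birkar's theorems on Fano varieties. It yields a stronger statement: $K_{\tY}-K_X$ has a nonzero section on a resolution $\tY$ of every subvariety not contained in a fixed proper closed subset.
\end{abstract}

\maketitle

\section{Introduction}

The rational curves on a Fano variety fall into infinitely many families, and deformation theory predicts the dimension of each one. A family which violates the prediction is confined to a proper subvariety. Batyrev's heuristic for Manin's Conjecture asks for much more: a single proper closed subset should contain all such families, whatever their degree. Lehmann and Tanimoto \cite{LT19} established this, relying on deep boundedness theorems for singular Fano varieties. In this paper we derive their theorem from two textbook results, Fujita approximation and Nadel vanishing.

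\subsection{Moduli of rational curves}

Suppose that $Y$ is a projective variety of positive dimension with a nef $\bQ$-Cartier divisor $L$, and let $\tY \to Y$ be a resolution. The Fujita invariant is
\[
a(Y,L) = \min\{ t \in \bR \mid K_{\tY} + tL \text{ is pseudo-effective} \}
\]
if $L$ is big, and is $\infty$ otherwise.

\begin{theo}[{\cite[Theorem 1.1]{LT19}}] \label{theo:main}
Let $X$ be a smooth projective variety such that $L=-K_X$ is big and nef. Denote by $V$ the closure of the union of the subvarieties $Y \subset X$ with $a(Y,L)>a(X,L)$. Then:
\begin{enumerate}
\item $V \neq X$.
\item If a component $M$ of $\Mor(\bP^1,X)$ parametrizes a curve $C \not\subset V$, then the curves of $M$ dominate $X$ and $\dim M = -K_X \cdot C + \dim X$.
\end{enumerate}
\end{theo}

Part (2) is a dimension count, which we repeat in Section~\ref{sect:curves}. The difficulty lies in part (1), which \cite{LT19} takes from earlier work. We know of two proofs, and both run the minimal model program of \cite{BCHM10} on $Y$ to reach a terminal Fano variety. The proof of \cite[Theorem 4.8]{LTT18} bounds its volume by the Borisov--Alexeev--Borisov Conjecture, proved in \cite{Bir19}, \cite{Bir21}. The proof of \cite{HJ17} passes to a non-klt center when the volume is large. This step could lower the Fujita invariant slightly, and the loss is ruled out by the finiteness theorem of \cite{DC17}, which rests on \cite{Bir19}.

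\subsection{Adjoint sections}

We avoid these results by proving that the adjoint divisor has a section, rather than estimating a threshold.

\begin{theo} \label{theo:sections}
Let $X$ be a smooth projective variety and let $L$ be a big and nef Cartier divisor with $H^0(X,K_X+L) \neq 0$. There is a closed subset $V' \subsetneq X$ such that
\[
H^0(\tY, K_{\tY}+L) \neq 0
\]
for every resolution $\tY$ of a subvariety $Y \not\subset V'$.
\end{theo}

For $L=-K_X$ the hypothesis is trivially satisfied, and Theorem~\ref{theo:main}(1) follows at once. The proof of Theorem~\ref{theo:sections} has two steps. First, the base loci of sections of $mL$ vanishing to high order at a general point of $Y$ define a rational fibration of $Y$, and the degree of its fibers is bounded independently of $Y$. Second, the theorem is easy for subvarieties of bounded degree, and Nadel vanishing carries it from the fibers to $Y$.

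The same construction handles arbitrary polarizations. This supplement is not needed for Theorem~\ref{theo:main}, and it has one further input, the nonvanishing theorem of \cite{BCHM10}. It does not use \cite{Bir19} or \cite{Bir21}.

\begin{theo}[{cf.\ \cite[Theorem 3.3]{LT19}}] \label{theo:general}
Let $L$ be a big and nef $\bQ$-divisor on a smooth projective variety $X$, and let $a>0$ be a real number such that $K_X+aL$ is pseudo-effective. Then the subvarieties $Y$ with $a(Y,L)>a$ lie in a proper closed subset of $X$.
\end{theo}

Several of the ingredients are borrowed. Differentiating in the parameter, and finding a component common to two base loci, is the method of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. It was used to construct fibrations in \cite{Nak03} and \cite{HK03}, and the base loci we consider are studied in \cite{AI20} and \cite{Bal22}. Multiplicity and degree estimates for such common components also appear in the recent work surveyed in \cite[Section 4]{CP26}. The treatment of bounded families follows \cite[Section 4]{LTT18}, and non-klt centers through a general point are used for related purposes in \cite{McK02} and \cite{HJ17}. Our lifting step is analogous to the extension of pluricanonical forms from birationally bounded fibers in \cite[Theorem 1.5]{CL23}. The contribution of this paper is the reduction to Theorem~\ref{theo:sections}, together with its proof by a fibration whose degree bound does not involve the volume of $L|_Y$ (Proposition~\ref{prop:fibration}).

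\section{Preliminaries}

We work over $\bC$; Remark~\ref{rema:field} covers other algebraically closed fields of characteristic $0$. A variety is an integral scheme, and a resolution is a birational morphism from a smooth projective variety. We use the same symbol for a divisor and its pullbacks. The spaces $H^0(\tY,D)$ and $H^0(\tY,K_{\tY}+D)$, for $D$ Cartier on $Y$, do not depend on the resolution $\tY$.

\subsection{Moving self-intersection}

Let $\Lambda$ be a linear system on a smooth projective variety $Y$ of dimension $n$. We write $\nu(\Lambda)$ for the number of points outside the base locus at which $n$ general members meet. If $\Lambda$ is empty, its base locus is $Y$ and $\nu(\Lambda)=0$.

By Fujita approximation \cite[Theorem 11.4.11]{Laz04}, a big Cartier divisor $D$ has $\vol(D)=\limsup \nu(|mD|)/m^n$. Since $\nu(|pmD|) \geq p^n \nu(|mD|)$ for every $p\geq 1$, we get
\begin{equation} \label{eq:fujita}
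\nu(|mD|) \geq m^n(\vol(D)-1) \qquad \text{for all sufficiently divisible } m.
\end{equation}
This holds trivially when $D$ is not big.

\subsection{Multiplier ideals}

Let $\Delta$ be an effective $\bQ$-divisor on $Y$. We use the following properties of its multiplier ideal $\cJ(\Delta)$; the numbers refer to \cite{Laz04}.
\begin{enumerate}
\item[(J1)] If $\mult_y \Delta<1$ then $\cJ(\Delta)$ is trivial at $y$. If $\mult_y \Delta \geq n+1$ then $\cJ(\Delta) \subset \fm_y^2$. (9.5.13, 9.3.2)
\item[(J2)] If $D$ is a general member of a linear system and $0<\lambda<1$ is rational, then $\cJ(\lambda D) \supset \cJ(\lambda D')$ for every member $D'$. (9.2.26, 9.2.32)
\item[(J3)] If $G$ is a Cartier divisor and $G-K_Y-\Delta$ is big and nef, then $H^1(Y,\cO(G)\otimes \cJ(\Delta))=0$. (Nadel vanishing, 9.4.8)
\item[(J4)] If $G$ is a Cartier divisor and $\Theta$ is a $\bQ$-divisor with $0 \leq \Theta \leq G$, then $\cJ(\Delta)\otimes\cO(-G) \subset \cJ(\Delta+\Theta) \subset \cJ(\Delta)$. (9.2.31, 9.2.32)
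\end{enumerate}

\section{Base loci at a general point} \label{sect:baseloci}

In this section $Y$ is a smooth projective variety of dimension $n \geq 1$ and $L$ is a big and nef Cartier divisor on $Y$. Fix a positive integer $m$. For a point $y$ and a positive integer $t$ set
\[
R_t(y) = H^0(Y, \cO(mL) \otimes \fm_y^{mt}).
\]
We also regard $R_t(y)$ as a linear system, and write $B_t(y)$ for its base locus. These loci contain $y$ and increase with $t$.

\begin{exam}
Take $L=\cO(1,e)$ on $\bP^1\times\bP^1$. For $1<t\leq e$ the locus $B_t(y)$ is the ruling of $L$-degree $1$ through $y$. Thus the base loci form a fibration, and their degree stays small as $L^2=2e$ grows. We will see that this behavior is general.
\end{exam}

\subsection{Multiplicity and degree}

Choose a dense affine open set $T \subset Y$, with \'etale coordinates $y_1,\dots,y_n$, on which $\dim R_t(y)$ is constant for each $t$. This is possible since all $R_t(y)$ are zero for large $t$. The spaces $R_t(y)$ then form a subbundle $R_t$ of $H^0(Y,mL)\otimes \cO_T$. Its sections are the sections of $\mathrm{pr}_2^*\cO(mL)$ on $T\times Y$ which vanish to order at least $mt$ along the diagonal. Their common zero locus $B_t \subset T\times Y$ has fiber $B_t(y)$ over $y \in T$.

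The first lemma is a form of \cite[Proposition 2.3]{EKL95}; see also \cite[Lemma 2.18]{AI20}.

\begin{lemm} \label{lemm:diff}
Let $\Gamma \subset B_t$ be an irreducible closed subset containing the diagonal. Then $R_{2t}(y) \subset R_t(z)$ for every $(y,z)\in\Gamma$.
\end{lemm}

\begin{proof}
Extend a nonzero $s \in R_{2t}(y)$ to a section $\sigma$ of $R_{2t}$, and let $e$ be the order of $\sigma$ at a general point $p \in \Gamma$. The leading term of $\sigma$ is a nonzero form of degree $e$ on the normal space to $\Gamma$ at $p$. Since $\Gamma$ dominates the second factor, the vectors $\partial/\partial y_j$ along the first factor span this normal space. Hence some derivative $\partial_y^{\beta}\sigma$ of order $e$ is nonzero at $p$.

If $e \leq mt$, this derivative vanishes to order at least $mt$ along the diagonal. It therefore vanishes on $B_t \supset \Gamma$, a contradiction. So $\sigma$ has order greater than $mt$ at a general point of $\Gamma$, and by semicontinuity at $(y,z)$. Restricting to $\{y\}\times Y$ gives $s \in R_t(z)$.
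\end{proof}

The second lemma is a B\'ezout inequality, in the spirit of the self-intersection inequality of \cite{Dem93}.

\begin{lemm} \label{lemm:bezout}
Let $A$ be a nef Cartier divisor on $Y$ and let $\Lambda \subset |A|$ be a linear system. Let $Z$ be a $k$-dimensional irreducible component of its base locus. If every member of $\Lambda$ has multiplicity at least $\mu \geq 1$ along $Z$, then
\[
\mu^{n-k} \, A^k \cdot Z \leq A^n - \nu(\Lambda).
\]
\end{lemm}

\begin{proof}
If $\Lambda$ is empty then $Z=Y$ and equality holds. Otherwise take general members $D_1,\dots,D_n$. Starting from $C_0=Y$, define effective cycles by
\[
D_j \cdot C_{j-1} = C_j + C_j',
\]
where $C_j'$ collects the components lying in the base locus. Each intersection is proper, because no component of $C_{j-1}$ lies in the base locus. Taking $A$-degrees and summing gives
\[
A^n = \deg C_n + \sum_{j=1}^n A^{n-j}\cdot C_j'.
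\]
All terms are nonnegative and $\deg C_n \geq \nu(\Lambda)$. For $j<n-k$ no component of $C_j'$ contains $Z$, since $Z$ is a component of the base locus. So the coefficient of $Z$ in $C'_{n-k}$ is the intersection multiplicity of $D_1,\dots,D_{n-k}$ along $Z$. This is at least the product of their multiplicities along $Z$ (see \cite[Section 12.4]{Ful98}), hence at least $\mu^{n-k}$.
\end{proof}

\subsection{A fibration with bounded fibers}

In the next statement the degree bound depends only on $t_i$, while $t_{i+1}$ may be as large as we like.

\begin{prop} \label{prop:fibration}
Let $t_0,\dots,t_{n+1}$ be positive integers with $t_{j+1}\geq 2t_j$ for all $j\leq n$. There are an index $i \leq n$, a positive integer $m$, and a dominant rational map $\phi: Y \dashrightarrow S$ such that, for general $y \in Y$, the closure $Z_y$ of the fiber through $y$ satisfies:
\begin{enumerate}
\item $Z_y$ is an irreducible component of $B_{t_{i+1}}(y)$;
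\item $L^{\dim Z_y}\cdot Z_y \leq (2t_i)^n+1$.
\end{enumerate}
The cases $Z_y=\{y\}$ and $Z_y=Y$ are allowed.
\end{prop}

\begin{proof}
\emph{Choice of $m$.} Vanishing to order $mt$ at $y$ imposes at most $\binom{mt+n-1}{n}$ conditions. So on the blow-up of $y$, with exceptional divisor $E_y$, we have $\vol(L-tE_y) \geq L^n-t^n$. By \eqref{eq:fujita}, for each $y$ there is an $m$ such that
\begin{equation} \label{eq:moving}
\nu(R_{2t_j}(y)) \geq m^n\left(L^n-(2t_j)^n-1\right) \qquad \text{for all } j.
\end{equation}
As $Y$ is not a countable union of proper closed subsets, a single $m$ works for a Zariski dense set of points $y$. Fix this $m$.

\emph{Choice of $i$.} Choose successively irreducible components $\Gamma_j$ of $B_{t_j}$ such that
\[
\text{diagonal} \subset \Gamma_0 \subset \Gamma_1 \subset \dots \subset \Gamma_{n+1}.
\]
These $n+2$ varieties have dimensions between $n$ and $2n$, so $\Gamma_i=\Gamma_{i+1}$ for some $i$. Call this variety $\Gamma$, and set $t=t_i$, $t'=t_{i+1}$ and $k=\dim\Gamma-n$.

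\emph{The fibration.} For general $y \in T$ the fiber $\Gamma_y$ has pure dimension $k$, and each of its components contains $y$. Indeed, the Galois group permutes the components of the geometric generic fiber transitively, and it fixes the point given by the diagonal.

Let $(y,z)$ be a general point of $\Gamma$. Both projections of $\Gamma$ are dominant, so each of $y$ and $z$ is a general point of $Y$. Near $(y,z)$ the set $B_{t'}$ coincides with $\Gamma$ and is smooth over $T$. Thus exactly one component $Z$ of $B_{t'}(y)$ passes through $z$, and it is a component of $\Gamma_y$. By Lemma~\ref{lemm:diff},
\[
\Gamma_z \subset B_t(z) \subset B_{2t}(y) \subset B_{t'}(y).
\]
Every component of $\Gamma_z$ has dimension $k$ and contains $z$, so $\Gamma_z=Z$. In particular the general fiber of $\Gamma \to T$ is irreducible, and therefore
\[
\Gamma_y=Z=\Gamma_z.
\]
By generic flatness, $y \mapsto [\Gamma_y]$ is a rational map $\phi$ to the Hilbert scheme of $Y$; let $S$ be the closure of its image. The fiber through a general $y$ contains a dense subset of $\Gamma_y$ by the last equality. It is contained in $\Gamma_y$ because $z \in \Gamma_z$ for all $z \in T$. Thus $Z_y=\Gamma_y=Z$, which proves (1).

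\emph{The degree.} Since $Z_y \subset B_{2t}(y)\subset B_{t'}(y)$, the variety $Z_y$ is also a component of $B_{2t}(y)$. By Lemma~\ref{lemm:diff}, every member of $R_{2t}(y)$ has multiplicity at least $m$ along $Z_y$. The degree of $Z_y$ is constant for general $y$, so we may assume that \eqref{eq:moving} holds. Lemma~\ref{lemm:bezout}, with $A=mL$ and $\mu=m$, gives
\[
m^n \, L^k\cdot Z_y \leq m^nL^n-\nu(R_{2t}(y)) \leq m^n\left((2t)^n+1\right). \qedhere
\]
\end{proof}

\section{Adjoint sections on subvarieties} \label{sect:sections}

Let $X$ be a smooth projective variety of dimension $N$ with a big and nef Cartier divisor $L$. Write $qL \sim H+E$ with $q$ a positive integer, $H$ very ample and $E$ effective. The degree of a subvariety will mean its $H$-degree. If $Z \not\subset \Supp E$ has dimension $k$, then $E \cdot H^{j}\cdot L^{k-1-j}\cdot Z \geq 0$ for $0\leq j<k$, and so
\begin{equation} \label{eq:degree}
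H^k\cdot Z \leq q^k \, L^k\cdot Z.
\end{equation}
In particular $L|_Z$ is big.

\subsection{Subvarieties of bounded degree}

The subvarieties of $X$ of degree at most $d$, points included, are parametrized by a finite type open subscheme $\Hilb_d$ of the Hilbert scheme \cite{Gro61}. Resolve the universal family over an irreducible component, apply generic smoothness, and continue by Noetherian induction. This partitions $\Hilb_d$ into finitely many smooth locally closed subvarieties $W$, each with a smooth projective morphism $\cU_W \to W$ and a morphism $\cU_W \to X$, such that the fiber over $[Z] \in W$ is a resolution of $Z$. We fix these data for every $d$.

\begin{lemm} \label{lemm:bounded}
For each $d$ there are a constant $C(d) \geq 1$ and a closed subset $V_d \subsetneq X$ such that, for all $[Z] \in \Hilb_d$, the chosen resolution $F$ of $Z$ satisfies:
\begin{enumerate}
\item for all $m \geq 1$, every nonzero section of $mL$ on $F$ has order at most $C(d)m$ at every point;
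\item if $Z \not\subset V_d$, then $H^0(F,K_F-K_X)\neq 0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume $k=\dim F>0$. Let $A$ be a relatively very ample divisor for $\cU_W \to W$. The multiplicity of a divisor on $F$ at a point is at most its $A$-degree. Here that degree is $m\,(L\cdot A^{k-1}\cdot F)$, which is constant over each of the finitely many $W$.

(2) Let $V_d$ be the union of the closures of the images of those $\cU_W$ which do not dominate $X$. If $Z\not\subset V_d$, then $[Z]$ lies in a stratum $W$ for which $\cU_W$ dominates $X$. By semicontinuity it suffices to treat the fiber $F$ through a general point $u \in \cU_W$. At $u$ the differential of $\cU_W \to X$ is surjective, and it is injective on $T_F$. Since the normal bundle of $F$ is trivial, there is a subbundle $T_F \subset \mathcal{G} \subset T_{\cU_W}|_F$ such that $\mathcal{G}/T_F$ is trivial and $\mathcal{G} \to T_X|_F$ is an isomorphism at $u$. The determinant of this map is a nonzero section of $K_F-K_X$.
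\end{proof}

Note that the conclusion of (2) does not depend on the resolution.

\subsection{Isolating a fiber}

\begin{prop} \label{prop:isolate}
For each $0<\epsilon\leq 1$ there is an integer $d$ with the following property. Every positive-dimensional subvariety $Y \not\subset \Supp E$ has a resolution $\tY$, a dense open set $U \subset \tY$, and a smooth projective morphism $\pi: U \to S$ onto a smooth affine variety, such that:
\begin{enumerate}
\item The fibers of $\pi$ map birationally onto subvarieties of $X$ of degree at most $d$.
\item Suppose $\dim S>0$, and let $F$ be the fiber through a general point $y \in U$. There is an effective $\bQ$-divisor $\Delta \equiv cL$ on $\tY$, with $c<\epsilon$, such that $\cJ(\Delta)\subset \fm_y^2$ and $\cJ(\Delta)$ is trivial on $U' \setminus F$ for some open neighborhood $U' \subset U$ of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $t_0=1$. For $j=0,\dots,N$ put $d_j=q^N((2t_j)^N+1)$ and choose an integer
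\[
t_{j+1} > \max\{2t_j, \ (N+1)C(d_j)/\epsilon\}.
\]
Let $d=d_N$. None of these numbers depends on $Y$.

(1) Let $n=\dim Y$. Apply Proposition~\ref{prop:fibration} to some resolution $Y_0$ of $Y$, obtaining $i$, $m$ and $\phi: Y \dashrightarrow S$. Let $Y_\phi \subset X\times S$ be the closure of the graph. By \eqref{eq:degree}, the general fiber of $Y_\phi \to S$ is a subvariety of degree at most $d_i$. After shrinking $S$, we may assume that it is smooth and affine, and that $Y_\phi \to S$ is pulled back from the universal family over one stratum $W$ of $\Hilb_{d_i}$.

Set $U=\cU_W\times_W S$, with projection $\pi$ to $S$. This is a smooth quasi-projective variety. The map $U \to Y_\phi$ is birational on every fiber, so $U \to Y$ is birational. By Hironaka's theorem $U$ is an open subset of a resolution $\tY$ of $Y$.

(2) Put $t=t_{i+1}$. The varieties $Y_0$ and $\tY$ have the same sections of $mL$, and they are isomorphic over a dense open subset of $Y$. Hence $F$ is an irreducible component of the base locus of $R_t(y)$ on $\tY$. As $F \neq \tY$, this linear system is nonempty. Take a general member $D$ and set
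\[
c=\frac{n+1}{t}, \qquad \Delta=\frac{c}{m}D.
\]
Then $c<\epsilon$ and $c\,C(d_i)<1$ by the choice of $t$. We have $\mult_y\Delta\geq n+1$, so $\cJ(\Delta)\subset\fm_y^2$ by (J1).

Let $\Sigma \subset S$ be the set of points whose entire fiber lies in the base locus. It is closed because $\pi$ is open. The preimage under $\pi$ of an irreducible closed set is irreducible, and $F$ is a component of the base locus, so $\pi(y)$ is an isolated point of $\Sigma$. Let $U'$ be the preimage of the open set $(S\setminus\Sigma)\cup\{\pi(y)\}$.

Let $x \in U'\setminus F$. Some member $D'$ of $R_t(y)$ does not contain the fiber $F'$ through $x$. By Lemma~\ref{lemm:bounded}(1),
\[
\frac{c}{m}\mult_x D' \leq \frac{c}{m}\mult_x (D'|_{F'}) \leq c\,C(d_i)<1.
\]
By (J1) and (J2), the ideal $\cJ(\Delta)\supset\cJ(\frac{c}{m}D')$ is trivial at $x$.
\end{proof}

\subsection{Lifting a section}

\begin{proof}[Proof of Theorem~\ref{theo:sections}]
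Take $d$ from Proposition~\ref{prop:isolate} with $\epsilon=1$. Let $V'$ be the union of $\Supp E$, $V_d$, and the zero locus of a nonzero section of $K_X+L$. Let $Y\not\subset V'$ be a subvariety, which we may assume has positive dimension, and take $\tY \supset U \to S$ as in the proposition.

The image of a general fiber $F$ is not contained in $V'$. By Lemma~\ref{lemm:bounded}(2), the divisor
\[
(K_{\tY}+L)|_F \sim K_F+L = (K_F-K_X)+(K_X+L)
\]
has a nonzero section on $F$. If $S$ is a point, then $F=\tY$ and we are done.

Suppose $\dim S>0$. By generic base change, $\pi_*\cO_U(K_{\tY}+L)$ is nonzero. Since $S$ is affine, there is a nonzero section $\sigma \in H^0(U,K_{\tY}+L)$. Choose a general point $y$, so that $\sigma(y)\neq0$, and take $F$, $\Delta$ and $U'$ as in Proposition~\ref{prop:isolate}(2). The sheaf
\[
\mathcal{Q}=\cO(K_{\tY}+L)\otimes \left(\cO_{\tY}/\cJ(\Delta)\right)
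\]
is zero on $U'\setminus F$. Therefore the image of $\sigma$ on $U'$ and the zero section on $\tY\setminus F$ glue to a global section of $\mathcal{Q}$. As $L-\Delta\equiv(1-c)L$ is big and nef, (J3) lifts it to a global section of $K_{\tY}+L$. The lift takes the value $\sigma(y)\neq0$ at $y$, because $\cJ(\Delta)\subset\fm_y$.
\end{proof}

\section{Expected dimension of rational curves} \label{sect:curves}

We need two facts from \cite[II.1.2, II.3.10]{Kol96} about a smooth projective variety $X$. Every component of $\Mor(\bP^1,X)$ parametrizing curves $C$ has dimension at least $-K_X\cdot C+\dim X$. If its curves dominate $X$, then the general one is free and equality holds. The following argument is that of \cite[Proposition 4.2]{LT19}.

\begin{prop} \label{prop:count}
Let $L$ be a big and nef $\bQ$-divisor on a smooth projective variety $X$ and set $a=a(X,L)$. Let $M$ be a component of $\Mor(\bP^1,X)$ parametrizing curves $C$ with $(K_X+aL)\cdot C=0$, and let $Y$ be the closure of their union. If $a(Y,L)\leq a$, then $Y=X$ and $\dim M=-K_X\cdot C+\dim X$.
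\end{prop}

\begin{proof}
Let $\tY$ be a resolution of $Y$ and let $M^\circ$ be the smooth locus of $M_{\mathrm{red}}$. Evaluation gives a dominant rational map $M^\circ\times\bP^1\dashrightarrow\tY$. It is defined outside a set of codimension at least $2$, so it becomes a morphism after shrinking $M^\circ$. Thus $M^\circ$ maps injectively to a component of $\Mor(\bP^1,\tY)$ whose curves $\widetilde{C}$ dominate $\tY$. Such curves have nonnegative degree on the pseudo-effective divisor $K_{\tY}+aL$. Hence
\begin{align*}
-K_X\cdot C+\dim X \leq \dim M &\leq -K_{\tY}\cdot\widetilde{C}+\dim Y \\
&\leq aL\cdot C+\dim Y = -K_X\cdot C+\dim Y.
\end{align*}
So $\dim Y=\dim X$, and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Here $K_X+L=0$ and $a(X,L)=1$. By Theorem~\ref{theo:sections} and \eqref{eq:degree}, if $Y \not\subset V'\cup\Supp E$ then $L|_Y$ is big and $K_{\tY}+L$ has a nonzero section, so $a(Y,L)\leq1$. Thus $V\subset V'\cup\Supp E$, which proves (1).

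For (2), the subvariety $Y$ swept out by $M$ is not contained in $V$. So $a(Y,L)\leq1$, and Proposition~\ref{prop:count} applies.
\end{proof}

\begin{rema} \label{rema:field}
All three theorems of the introduction hold over any algebraically closed field of characteristic $0$. Proposition~\ref{prop:count} needs no change. If the subvarieties violating Theorem~\ref{theo:sections} or~\ref{theo:general} were dense, then countably many of them would be dense. These subvarieties, together with $X$ and $L$, are defined over a countable algebraically closed subfield, which embeds in $\bC$. Density, nefness, bigness and $h^0$ are unchanged by extensions of algebraically closed fields, and hence so is the Fujita invariant. We would obtain a counterexample over $\bC$.
\end{rema}

\section{Arbitrary polarizations}

The nonvanishing theorem \cite[Theorem D]{BCHM10} concerns a projective klt pair $(Y,B)$ with $B$ big. It states that if $K_Y+B$ is pseudo-effective, then it is $\bR$-linearly equivalent to an effective $\bR$-divisor. On a smooth variety, any positive real multiple of a big and nef divisor $L$ is $\bR$-linearly equivalent to such a boundary $B$. So the theorem applies to $K_Y+tL$ for every $t>0$.

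\begin{proof}[Proof of Theorem~\ref{theo:general}]
After rescaling $L$ and $a$, we may assume that $L$ is Cartier and use the notation of Section~\ref{sect:sections}. Write $K_X+aL\equiv P_X\geq0$. Take $d$ from Proposition~\ref{prop:isolate} with $\epsilon=\min\{a,1\}$, and set $V'=\Supp E\cup V_d\cup\Supp P_X$.

Suppose that some $Y\not\subset V'$ has $a'=a(Y,L)>a$, and choose one of smallest dimension. By \eqref{eq:degree}, $a'$ is finite. Take $\tY\supset U\to S$ as in the proposition. If $S$ were a point, then Lemma~\ref{lemm:bounded}(2) would make $K_{\tY}+aL\equiv(K_{\tY}-K_X)+P_X$ pseudo-effective. So $\dim S>0$.

Write $K_{\tY}+a'L\equiv P\geq0$. We may assume that $a'$ and $P$ are rational. Indeed, the pairs $(t,P')$ with $K_{\tY}+tL\equiv P'$ and $\Supp P'\subset\Supp P$ form an affine space defined over $\bQ$. The affine function $t$ has a local minimum at $(a',P)$, so it is constant, and we can pass to a nearby rational point.

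Set $G=\lceil P\rceil$ and $\Theta=G-P$. We first find a nonconstant rational function with poles bounded by $G$. Choose a general $y\in U \setminus \Supp G$, take $F$, $\Delta$ and $U'$ as in Proposition~\ref{prop:isolate}(2), and let $u$ be a regular function on $S$ with $du \neq 0$ at $\pi(y)$. By (J4), the subsheaf
\[
\mathcal{F}=\cO(G)\otimes\cJ(\Delta+\Theta) \subset \cO(G)
\]
contains $\cO_{\tY}$ on $U'\setminus F$, and its stalk at $y$ lies in $\fm_y^2$. The class of $\pi^*u$ on $U'$ therefore extends by zero to a global section of $\cO(G)/\mathcal{F}$. Since $G-K_{\tY}-\Delta-\Theta\equiv(a'-c)L$ is big and nef, (J3) lifts it to some $f\in H^0(\tY,\cO(G))$. At $y$ we have $df=\pi^*du\neq0$, so $f$ is nonconstant.

Let $Y'\to\tY$ be a resolution on which $f$ is a morphism to $\bP^1$. Put $A=f^*(\infty)$ and $D=K_{Y'}+a'L$. Then $A$ is at most the pullback of $G$, and $G$ is at most a multiple of $P$. Thus $D-\delta A$ is pseudo-effective for some $\delta>0$.

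The components of a general fiber of $f$ are either points, or resolutions of subvarieties not contained in $V'$ and of dimension $\dim Y-1$. In the second case their Fujita invariants are at most $a<a'$, by the minimality of $Y$. In either case $D$ is big over $\bP^1$, so $D+\ell A$ is big for $\ell\gg0$. Now $D$ is a convex combination of $D+\ell A$ and $D-\delta A$ with positive weights, so $D$ is big. This contradicts the definition of $a'$.
\end{proof}

If $X$ is uniruled then $a(X,L)>0$. Combining Theorem~\ref{theo:general} with Proposition~\ref{prop:count}, we obtain the general form of Theorem~\ref{theo:main} given in \cite[Theorem 4.4]{LT19}.

\begin{coro}
Suppose that $L$ is a big and nef $\bQ$-divisor on a smooth projective uniruled variety $X$. The closure $V$ of the union of the subvarieties $Y$ with $a(Y,L)>a(X,L)$ is a proper subset of $X$. If a component of $\Mor(\bP^1,X)$ parametrizes a curve $C\not\subset V$ with $(K_X+a(X,L)L)\cdot C=0$, then it has the expected dimension and its curves dominate $X$.
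\end{coro}

\end{document}
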